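\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\wD}{\widetilde D}

\title{Non-Stein open sets with Stein hypersurface sections,\\ and manifolds that are not open in any Stein space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
For every $n\geq3$, we construct a normal Stein space of dimension $n$ and a non-Stein open subset that meets every hypersurface in a Stein set. This settles the hypersurface section problem in the remaining dimensions $n\geq4$. From this example we obtain an $n$-dimensional locally closed submanifold of a complex Euclidean space that is not biholomorphic to an open subset of any Stein space. This gives a negative answer to the open immersion problem for manifolds.
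\end{abstract}

\section{Introduction}
Let $D$ be an open subset of a Stein space $Y$. If $D$ is Stein, then so is $D\cap H$ for every closed analytic subset $H\subset Y$. In dimension two, hypersurface sections cannot detect whether $D$ is Stein, as $\C^2\setminus\{0\}$ shows. For $Y=\C^n$ with $n\geq3$ they do, by a theorem of Lelong \cite{Le}. The \emph{hypersurface section problem} asks whether this remains true in the presence of singularities.

\begin{problem}\label{pr:hyper}
Let $Y$ be a Stein space of pure dimension $n\geq3$, and let $D\subset Y$ be open. Suppose that $D\cap H$ is Stein for every hypersurface $H\subset Y$. Must $D$ be Stein?
\end{problem}

The problem comes from the Levi problem on singular spaces, since a positive answer would allow an induction on the dimension. Forn\ae ss and Narasimhan \cite{FN} obtained a positive result under additional hypotheses that include $H^1(D,\OO)=0$. Col\c{t}oiu and Diederich \cite{CD} found a counterexample of dimension three, and Brenner \cite{Br} gave further three-dimensional examples. Taking products does not raise the dimension of such an example, because $D\times\{0\}$ is a hypersurface section of $D\times\C$. To our knowledge, the problem has remained open for all $n\geq4$; see \cite[Section 5]{Co}. The closest result is due to Kusakabe and Ohsawa \cite{KO}. They constructed a locally Stein, non-Stein open subset of a Stein fourfold, and observed that it is a counterexample to Problem \ref{pr:hyper} \emph{provided that} Col\c{t}oiu's conjecture on the Levi problem in dimension three holds.

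A related question asks which spaces occur as open subsets of Stein spaces. Holomorphic functions on such a space separate points and give local coordinates. The \emph{open immersion problem} asks for the converse.

\begin{problem}\label{pr:open}
Let $X$ be a complex space on which holomorphic functions separate points and give local coordinates. Is $X$ biholomorphic to an open subset of a Stein space?
\end{problem}

Col\c{t}oiu and Joi\c{t}a \cite{CJ} gave a counterexample that is not normal. For normal spaces, and in particular for manifolds, the problem was left open. A natural candidate, the C\oe ur\'e--Loeb manifold, was recently shown by Preda \cite{Pr} to be open in a Stein space. Kusakabe and Ohsawa \cite{KO} proposed another candidate, a punctured line bundle over a surface of Forn\ae ss, and left its status undecided.

\medskip

In this paper we answer both problems negatively in every dimension $n\geq3$.

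\begin{theorem}\label{thm:hyper}
For every $n\geq3$, there exist a connected normal Stein space $Y$ of dimension $n$ with exactly one singular point and a connected open set $D\subset Y$ such that $D$ is not Stein, while $D\cap H$ is Stein for every closed analytic subset $H\subsetneq Y$. One may choose $D$ to be the complement of a hypersurface, or to be relatively compact.
\end{theorem}

\begin{theorem}\label{thm:open}
For every $n\geq3$, there exists a connected $n$-dimensional locally closed complex submanifold $X$ of some $\C^\nu$ that admits no injective holomorphic map to an $n$-dimensional Stein space. In particular, holomorphic functions on $X$ separate points and give local coordinates, but $X$ is not biholomorphic to an open subset of a Stein space.
\end{theorem}

The starting point is Yuan's counterexample \cite{Yu} to Wiegerinck's conjecture. Yuan considers a bundle of products of annuli over a punctured elliptic curve, with rationally independent rotations as holonomy. The holonomy kills all Laurent coefficients of a square-integrable form except one. We use the same flat bundle, with the puncture filled in and with fibre $(\C^*)^{n-2}$. Instead of embedding it by a Runge tube, we take a cone over it. The independence of the rotations has two consequences. No proper analytic subset of the bundle contains a flat section, which leads to Theorem \ref{thm:hyper}. All non-constant Laurent coefficients vanish, so the whole non-compact bundle collapses to the vertex of the cone, which leads to Theorem \ref{thm:open}.

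Several ingredients are older. The bundle is a toroidal group in the sense of Cousin. The use of non-torsion flat bundles and of cones for counterexamples in function theory goes back to Grauert \cite{G63}, and it also underlies \cite{CD}. Xiao \cite{Xi} recently used flat disc bundles to answer a question of Kobayashi. For $n=3$, the negative answer to Problem \ref{pr:hyper} is due to \cite{CD}. Lemma \ref{lem:finite} below is an analytic form of Abhyankar's theorem \cite{Ab} that exceptional divisors over a smooth variety are ruled.

\medskip

Open Riemann surfaces are Stein, so Theorem \ref{thm:open} leaves one dimension for manifolds, which our method does not reach.

\begin{problem}
Does Problem \ref{pr:open} have a positive answer for connected complex manifolds of dimension two?
\end{problem}

\section{The construction of the open set}
This section proves Theorem \ref{thm:hyper}. All complex spaces are reduced. We fix $n\geq3$, put $m=n-2$, and write $\LL u$ for the Levi form of a function $u$.

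\subsection{A Stein space with one singular point}
Let $E=\C/(\Z+i\Z)$. Fix real numbers $a_1,\dots,a_m$ such that $1,a_1,\dots,a_m$ are linearly independent over $\mathbb Q$. Let $N_j\to E$ be the flat line bundle obtained from $\C\times\C$ by the identifications
\begin{equation}\label{eq:flat}
 (t,v_j)\sim(t+1,v_j)\sim(t+i,e^{2\pi i a_j}v_j).
\end{equation}
Define
\[
 V=\{v_1\cdots v_m\neq0\}\subset N_1\oplus\dots\oplus N_m,
\]
and let $q:V\to E$ be the projection. The vector field $\partial_t=\partial/\partial t$, the form $dt\wedge\bigwedge_j dv_j/v_j$ and the function
\[
 \varphi=\sum_{j=1}^m(\log|v_j|)^2
\]
descend to $V$. In particular, the canonical bundle of $V$ is trivial. A \emph{leaf} is the image in $V$ of a line $\C\times\{v\}$.

Fix a line bundle $M$ of degree two on $E$. Give $M^{-1}$ a Hermitian metric of constant curvature. In a local fibre coordinate $\xi$ it has the form
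\[
 \|\xi\|^2=e^{\kappa(t)}|\xi|^2,\qquad \kappa_{t\bar t}=b,
\]
where $b>0$ is a constant. Let $\wD$ be the total space of $q^*M^{-1}$. It is a connected manifold of dimension $n$, and we identify $V$ with its zero section. On $\wD$ put
\[
 \Theta=\varphi+\|\xi\|^2 .
\]

\begin{lemma}\label{lem:levi}
The functions $\varphi$ and $\Theta$ are smooth plurisubharmonic exhaustion functions of $V$ and $\wD$, respectively. The form $\LL\Theta$ is positive definite on $\wD\setminus V$. At a point of $V$, its kernel is spanned by $\partial_t$.
\end{lemma}

\begin{proof}
The sublevel sets are compact because $E$ is compact. The other assertions follow from
\[
 \LL\varphi=\frac12\sum_{j=1}^m\Bigl|\frac{dv_j}{v_j}\Bigr|^2,\qquad
 \LL\|\xi\|^2=e^{\kappa}\bigl(|d\xi+\xi\kappa_t\,dt|^2+b\,|\xi|^2|dt|^2\bigr).\qedhere
\]
\end{proof}

Now consider the vector bundle
\[
 W=M^{-1}\oplus(M^{-1}\otimes N_1)\oplus\dots\oplus(M^{-1}\otimes N_m)
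\]
over $E$, with fibre coordinates $w_0,\dots,w_m$. The second formula in the proof above shows that the exhaustion function $e^\kappa\sum_j|w_j|^2$ of $W$ is strictly plurisubharmonic off the zero section. By Grauert's contraction theorem \cite{G62}, there is a proper holomorphic map from $W$ onto a normal Stein space $Y$ that sends the zero section to a point $y_0$ and maps its complement biholomorphically onto $Y\setminus\{y_0\}$. The space $Y$ is irreducible of dimension $n$.

Let $A\subset Y$ be the image of $\{w_0\cdots w_m=0\}$. This is a hypersurface through $y_0$. Define
\[
 D=Y\setminus A .
\]
The map $(t,v,\xi)\mapsto(t,\xi,\xi v_1,\dots,\xi v_m)$ induces a holomorphic map
\[
 \beta:\wD\longrightarrow Y
\]
that sends $V$ to $y_0$ and maps $\wD\setminus V$ biholomorphically onto $D$. We identify $D$ with $\wD\setminus V$. For $0<c\leq\infty$, put
\[
 \wD_c=\{\Theta<c\},\qquad D_c=\wD_c\setminus V .
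\]
Thus $D_\infty=D$. For finite $c$, the set $D_c$ is relatively compact in $Y$.

\subsection{Holomorphic functions and analytic subsets}
The first lemma is the Laurent series argument of \cite{Yu}, with one more variable.

\begin{lemma}\label{lem:laurent}
Every $f\in\OO(D_c)$ extends holomorphically to $\wD_c$, and the extension is constant on $V\cap\wD_c$.
\end{lemma}

\begin{proof}
The fibres of $D_c\to E$ are connected Reinhardt domains in the variables $(v,\xi)$. Hence
\[
 f=\sum_{k\in\Z^m}\sum_{l\in\Z}f_{k,l}(t)\,v^k\xi^l .
\]
The coefficients are Cauchy integrals over a torus that can be kept fixed when $t$ varies slightly, so they are holomorphic. By uniqueness of the expansion, $f_{k,l}$ is a global section of $M^l\otimes N_1^{-k_1}\otimes\dots\otimes N_m^{-k_m}$.

This bundle has degree $2l$. Thus $f_{k,l}=0$ for $l<0$, and $f$ extends across $\{\xi=0\}$. For $l=0$, the relations \eqref{eq:flat} show that $f_{k,0}$ is an entire function with
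\[
 f_{k,0}(t+1)=f_{k,0}(t),\qquad f_{k,0}(t+i)=e^{-2\pi i\sum_j k_ja_j}f_{k,0}(t).
\]
It is bounded, hence constant. If it is non-zero, then $\sum_jk_ja_j\in\Z$, which forces $k=0$. So $f$ equals the constant $f_{0,0}$ on $\{\xi=0\}$.
\end{proof}

\begin{lemma}\label{lem:leaf}
A closed analytic subset of $V$ that contains a non-empty open piece of a leaf is equal to $V$.
\end{lemma}

\begin{proof}
By the identity theorem, the subset contains the whole leaf, say the image of $\C\times\{v^0\}$. In each fibre of $q$ it therefore contains the points
\[
 (e^{2\pi i la_1}v_1^0,\dots,e^{2\pi i la_m}v_m^0),\qquad l\in\Z .
\]
By Kronecker's theorem, they are dense in the torus $\{|v_j|=|v_j^0|,\ 1\leq j\leq m\}$. This torus is totally real of maximal dimension, so no proper analytic subset of $(\C^*)^m$ contains it.
\end{proof}

The next lemma supplies the convexity that $\Theta$ lacks in the direction $\partial_t$.

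\begin{lemma}\label{lem:sub}
Let $G_0\subsetneq V$ be a closed analytic subset. There is a real function $u\in C^\infty(V)$ such that $u_{t\bar t}>b$ at every point of $G_0$.
\end{lemma}

\begin{proof}
Let $\II_0$ be the ideal sheaf of $G_0$, and let $\II_{j+1}$ be the ideal sheaf generated by $\II_j$ and $\partial_t\II_j$. If finitely many functions $g_l$ generate $\II_j$ on an open set, then the functions $g_l$ and $\partial_tg_l$ generate $\II_{j+1}$ there. So all $\II_j$ are coherent. Their zero sets form a decreasing sequence of closed sets $G_0\supset G_1\supset\cdots$.

At a point of $\bigcap_jG_j$, every germ in $\II_0$ vanishes to infinite order along the leaf. Then $G_0$ contains a piece of that leaf, contrary to Lemma \ref{lem:leaf}. Hence
\begin{equation}\label{eq:empty}
 \bigcap_{j\geq0}G_j=\emptyset .
\end{equation}

For each $j$, choose a locally finite partition of unity $\{\lambda_\alpha\}$ on $V$ and finitely many generators $g_{\alpha l}$ of $\II_j$ near the support of each $\lambda_\alpha$. Put $u_j=\sum_{\alpha,l}\lambda_\alpha|g_{\alpha l}|^2$. The generators vanish on $G_j$, so
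\[
 (u_j)_{t\bar t}=\sum_{\alpha,l}\lambda_\alpha|\partial_tg_{\alpha l}|^2\qquad\text{on }G_j .
\]
This function is non-negative on $G_j$ and positive on $G_j\setminus G_{j+1}$.

Fix a compact set $K\subset V$. We show by descending induction on $j$ that some smooth function $w$ satisfies $w_{t\bar t}>b$ on $G_j\cap K$. For large $j$ this set is empty, by \eqref{eq:empty}. Suppose that $w$ has the required property on $G_{j+1}\cap K$. The set of points of $G_j\cap K$ where $w_{t\bar t}\leq b$ is compact and disjoint from $G_{j+1}$. Hence $w+Cu_j$ has the required property on $G_j\cap K$ when $C$ is large. For $j=0$ we obtain a function $w_K$ with $(w_K)_{t\bar t}>b$ on $G_0\cap K$.

Finally, take a locally finite partition of unity $\{\chi_k\}$ on $\mathbb R$ with compact supports. The sets $K_k=\varphi^{-1}(\operatorname{supp}\chi_k)$ are compact. Put $u=\sum_k(\chi_k\circ\varphi)\,w_{K_k}$. Since $\varphi$ does not depend on $t$,
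\[
 u_{t\bar t}=\sum_k(\chi_k\circ\varphi)\,(w_{K_k})_{t\bar t}>b\qquad\text{on }G_0 .\qedhere
\]
\end{proof}

We use Narasimhan's theorem \cite{N62}: a complex space with a smooth strictly plurisubharmonic exhaustion function is Stein.

\begin{proposition}\label{prop:stein}
Let $G\subset\wD$ be a closed analytic subset that does not contain $V$. Then $G\cap D_c$ is Stein for every $0<c\leq\infty$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:sub} to $G_0=G\cap V$, and pull the resulting function $u$ back to $\wD$. The Hermitian form
\[
 Q=\LL u-b\,|dt|^2
\]
is smooth on all of $\wD$. On $D$ it is the Levi form of $u-\log\|\xi\|^2$.

By Lemma \ref{lem:levi} and the choice of $u$, at each point of $G$ the form $Q$ is positive on the non-zero vectors in the kernel of $\LL\Theta$. The sets $G\cap\{\Theta\leq s\}$ are compact, and $\LL\Theta\geq0$. So there is a non-decreasing function $C(s)$ such that $Q+C(s)\LL\Theta$ is positive definite on the whole tangent space of $\wD$ at every point of $G\cap\{\Theta\leq s\}$.

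Choose a smooth convex increasing function $\chi$ with
\[
 \chi'(s)\geq C(s),\qquad \chi(s)\geq2s+\max_{\{\Theta\leq s\}}|u|\qquad(s\geq0).
\]
On $D$ define
\[
 \rho=\chi(\Theta)+u-\log\|\xi\|^2 .
\]
Then $\LL\rho\geq Q+\chi'(\Theta)\LL\Theta$, so $\rho$ is strictly plurisubharmonic on a neighbourhood of $G\cap D$ in $D$. Moreover,
\[
 \rho\geq\Theta+\|\xi\|^2-\log\|\xi\|^2 .
\]
On a sublevel set of $\rho$, the function $\Theta$ is therefore bounded and $\|\xi\|$ is bounded away from zero. Thus $\rho$ is a strictly plurisubharmonic exhaustion function of $G\cap D$. For finite $c$, the function $\rho+(c-\Theta)^{-1}$ plays the same role on $G\cap D_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyper}}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
We show that every $D_c$ has the stated properties. It is connected, because its fibres over $E$ are connected.

Choose $x\in V$ with $\varphi(x)=0$ and choose $\varepsilon>0$ with $\varepsilon^2<c$. Consider the disc $\{\|\xi\|\leq\varepsilon\}$ in the fibre of $\wD$ over $x$. By Lemma \ref{lem:laurent} and the maximum principle, the punctured disc lies in the $\OO(D_c)$-hull of its boundary circle. This hull is not compact in $D_c$, so $D_c$ is not Stein. The complement of a hypersurface in a Stein manifold is Stein, so it also follows that $y_0$ is a singular point of $Y$.

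Let $H\subsetneq Y$ be a closed analytic subset. Since $D$ is dense in $Y$, the set $\beta^{-1}(H)$ is a proper analytic subset of $\wD$. Its irreducible components have dimension at most $n-1$. Let $G$ be the union of those components that are not contained in $V$. As $V$ is irreducible of dimension $n-1$, the set $G$ does not contain $V$. The map $\beta$ identifies $G\cap D_c$ with $H\cap D_c$, which is therefore Stein by Proposition \ref{prop:stein}.

Taking $c=\infty$ gives the complement of the hypersurface $A$. Taking $c$ finite gives a relatively compact open set.
\end{proof}

\begin{remark}
The set $D$ is locally Stein at every point of $Y\setminus\{y_0\}$. It is not locally Stein at $y_0$, since the Levi problem has a positive answer for isolated singularities \cite{AN}. Thus Theorem \ref{thm:hyper} does not decide Col\c{t}oiu's conjecture mentioned in the introduction.
\end{remark}

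\section{The manifold that is not open in a Stein space}
By Lemma \ref{lem:laurent}, holomorphic functions on $D$ collapse the non-compact manifold $V$ to a point. We now construct a finite covering of $D$ whose functions collapse infinitely many compact divisors of positive geometric genus to finitely many points. We then show that a Stein space of the same dimension cannot accommodate this.

\subsection{A ramified covering of $D$}
Put $r=n+1$. Fix a trivialization of $M$ near $[0]\in E$, and choose $\theta\in H^0(E,M^{2r})$ with $\theta(0)=1$. We use Nakano's vanishing theorem \cite{Na}: if a complex manifold has a smooth plurisubharmonic exhaustion function, then $H^1(K\otimes L)=0$ for every positive line bundle $L$ on it, where $K$ is the canonical bundle.

\begin{lemma}\label{lem:section}
There is a section $s\in H^0(V,q^*M^r)$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
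\item Near the fibre $\{t=0\}$,
\[
 s\equiv t^r+\sin^r(\pi v_1)+\sum_{l=2}^m(v_l-1)^r \pmod{t^{r+1}} .
\]
\item On each fibre of $q$ over a zero of $\theta$, the restriction of $s$ has $0$ as a regular value.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $M'=M^r\otimes\OO_E(-(r+1)[0])$ has degree $r-1\geq3$. Pull back a positively curved metric of $M'$ to $V$ and multiply it by $e^{-\varphi}$. The formula for $\LL\varphi$ shows that the resulting metric on $q^*M'$ has positive curvature. Since the canonical bundle of $V$ is trivial, $H^1(V,q^*M')=0$. Hence every section of the quotient sheaf $q^*M^r/q^*M'$ lifts to a section of $q^*M^r$. This gives a section $s$ satisfying (i).

The bundle $M'$ is generated by its sections. So some $\vartheta\in H^0(E,M^r)$ vanishes to order at least $r+1$ at $[0]$ and does not vanish at any of the finitely many zeros of $\theta$. By Sard's theorem, there is $\gamma\in\C$ that is a regular value of $s/\vartheta$ on each fibre over a zero of $\theta$. Replace $s$ by $s-\gamma\vartheta$.
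\end{proof}

The expression $\sigma=s\,\xi^r+\theta\,\xi^{2r}$ is a holomorphic function on $\wD$. Define
\[
 X=\{(p,z)\in D\times\C:\ z^r=\sigma(p)\}.
\]

\begin{proposition}\label{prop:X}
The set $X$ is a connected complex manifold of dimension $n$. It is biholomorphic to a locally closed submanifold of some $\C^\nu$.
\end{proposition}

\begin{proof}
Smoothness is clear where $z\neq0$. Where $z=0$, we have $s+\theta\xi^r=0$ and $\xi\neq0$. If $\theta\neq0$ at this point, the $\xi$-derivative of $s+\theta\xi^r$ is non-zero. If $\theta=0$, then $s=0$, and some $v_l$-derivative is non-zero by Lemma \ref{lem:section}(ii). In both cases $d\sigma\neq0$, so $X$ is smooth.

The projection $X\to D$ is finite, so every component of $X$ maps onto $D$. The function $\sigma$ has a zero in $D$: over a point where $s\theta\neq0$, one can solve $s+\theta\xi^r=0$ with $\xi\neq0$. The fibre over such a zero is a single point. Hence $X$ is connected.

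The Stein space $Y$ has only one singular point, so its local embedding dimensions are bounded. By \cite{N60}, it embeds as a closed subspace of some $\C^{\nu-1}$. Since $X$ is closed in the open subset $D\times\C$ of $Y\times\C$, it is locally closed in $\C^\nu$.
\end{proof}

For each integer $j\geq1$, let $p_j\in V$ be the point with $t=0$ and $v=(j,1,\dots,1)$. In the $n+1$ local coordinates $(t,v,\xi,\eta)$, consider the hypersurface
\[
 \Sigma=\{\eta^r=s+\theta\xi^r\}
\]
near the point $(p_j,0,0)$. By Lemma \ref{lem:section}(i), the lowest-order part of its equation at this point is
\[
 \eta^r=t^r+(-1)^{jr}\pi^r(v_1-j)^r+\sum_{l=2}^m(v_l-1)^r+\xi^r .
\]
This equation defines a smooth connected hypersurface $S_j\subset\mathbb P^n$ of degree $n+1$. By adjunction, $S_j$ carries a non-zero holomorphic $(n-1)$-form.

The blow-up of $\Sigma$ at $(p_j,0,0)$ has exceptional divisor $S_j$ and is smooth along it. Let $U_j$ be a small connected smooth neighbourhood of $S_j$ in this blow-up. We choose these neighbourhoods so that their projections to $\wD$ are pairwise disjoint. The set $B_j=\{\xi=0\}\subset U_j$ is a nowhere dense analytic subset containing $S_j$. The substitution $z=\xi\eta$ identifies the sets $U_j\setminus B_j$ with pairwise disjoint open subsets of $X$.

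\begin{lemma}\label{lem:values}
Let $f\in\OO(X)$. For every $j$, the restriction of $f$ to $U_j\setminus B_j$ extends holomorphically to $U_j$ and is constant on $S_j$. These constants take at most $r$ different values.
\end{lemma}

\begin{proof}
For $p\in D$, choose $z$ with $z^r=\sigma(p)$ and form the monic polynomial
\[
 P(p,T)=\prod_{\zeta^r=1}\bigl(T-f(p,\zeta z)\bigr).
\]
It does not depend on the choice of $z$. Its coefficients are locally bounded on $D$ and holomorphic where $\sigma\neq0$, hence holomorphic on $D$. By Lemma \ref{lem:laurent}, they extend to $\wD$, and $P(p,T)$ equals one fixed polynomial $P_0(T)$ for all $p\in V$.

Since $f$ is a root of $P$, it is locally bounded on $U_j$. It therefore extends across $B_j$. The divisor $S_j$ lies over $p_j\in V$, so $P_0(f)=0$ on $S_j$. As $S_j$ is connected, $f$ is equal there to one of the roots of $P_0$.
\end{proof}

\subsection{Divisors contracted to a point}
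We use desingularization in two forms \cite{BM}. First, a neighbourhood of any point of a complex space has a proper modification that is a manifold. Second, the strict transform of a compact irreducible analytic subset $C$ of a manifold can be made smooth by finitely many blow-ups with smooth centres lying over a proper analytic subset of $C$.

\begin{lemma}\label{lem:finite}
Let $Y'$ be a complex space of dimension $n$, and let $y\in Y'$. Let $(U_j)_{j\in J}$ be connected $n$-dimensional manifolds. Let $S_j\subset U_j$ be compact connected smooth hypersurfaces, each carrying a non-zero holomorphic $(n-1)$-form. Suppose that
\[
 \Phi:\bigsqcup_{j\in J}U_j\longrightarrow Y'
\]
is holomorphic, is injective outside a nowhere dense analytic subset $B$, and maps every $S_j$ to $y$. Then $J$ is finite.
\end{lemma}

\begin{proof}
Let $\mu:Y_1\to Y'$ be a desingularization of a neighbourhood of $y$, and shrink the $U_j$ so that $\Phi$ maps them into this neighbourhood. The map $\Phi$ has rank $n$ on a dense open set. Hence $\Psi=\mu^{-1}\circ\Phi$ is a meromorphic map into the $n$-dimensional part of $Y_1$, holomorphic outside a set of codimension at least two.

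Let $C_j$ be the image of the meromorphic map $\Psi|_{S_j}$. By Remmert's proper mapping theorem, it is a compact irreducible analytic subset of $\mu^{-1}(y)$. These definitions, and Step 1 below, apply equally after further blow-ups of $Y_1$ with smooth centres lying over $y$.

\emph{Step 1. If $\dim C_j=n-1$, then $S_j$ is bimeromorphic to $C_j$, and $C_k\neq C_j$ for $k\neq j$.}

Call $x\in S_j$ \emph{good} if $\Psi$ is holomorphic near $x$ and $x$ is isolated in its fibre. Outside a proper analytic subset of $S_j$, the map $\Psi$ is holomorphic, $\Psi|_{S_j}$ has rank $n-1$, and $\Phi^{-1}(y)$ coincides locally with $S_j$. All such points are good. Thus all preimages in $S_j$ of a general point of $C_j$ are good.

At a good point, $\Psi$ is a finite map between manifolds of the same dimension, so it is open. Suppose that two distinct good points, on the same divisor or on different ones, have the same image. They have disjoint neighbourhoods $O$ and $O'$ whose images share a non-empty open set. The image of $B\cap(O\cup O')$ has measure zero. So some point of $O\setminus B$ and some point of $O'\setminus B$ have the same image under $\Psi$, and hence under $\Phi$. This contradicts the hypothesis, and both assertions of Step 1 follow.

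\emph{Step 2. For every $j$, we have $\dim C_j=n-1$.}

Suppose that $\dim C_j\leq n-2$. Let $e\geq0$ be the order of vanishing of the Jacobian determinant of $\Psi$ along $S_j$, computed at a general point. It is finite, since $\Psi$ has generic rank $n$.

First make $C_j$ smooth by blow-ups. They are biholomorphic over a general point of $C_j$, so $e$ does not change. Then blow up $C_j$. Let $\tau$ be this last blow-up, let $F$ be its exceptional divisor, and write $\Psi=\tau\circ\Psi'$. The map $\Psi'$ sends $S_j$ into $F$, and the Jacobian determinant of $\tau$ vanishes on $F$. By the chain rule, the order $e'$ associated with $\Psi'$ satisfies $0\leq e'\leq e-1$.

Repeat this procedure as long as the image of $S_j$ has codimension at least two. It stops after finitely many steps. The image of $S_j$ is then the exceptional divisor $F$ of the last blow-up, and $S_j$ is bimeromorphic to $F$ by Step 1. But $F$ is a bundle of projective spaces of positive dimension, so it has no non-zero holomorphic $(n-1)$-form. The existence of such a form is a bimeromorphic invariant of compact manifolds, and we have a contradiction.

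By Steps 1 and 2, the $C_j$ are pairwise distinct irreducible components of the compact analytic set $\mu^{-1}(y)$. Hence $J$ is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:open}}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $X$ be the manifold of Proposition \ref{prop:X}. The coordinate functions of $\C^\nu$ separate its points and give local coordinates.

Suppose that $\Phi:X\to Y'$ is an injective holomorphic map to a Stein space of dimension $n$. By \cite{N60}, there is a proper injective holomorphic map $Y'\to\C^{2n+1}$. Replacing $Y'$ by its image, we may assume that $Y'$ is a closed analytic subset of $\C^{2n+1}$ of dimension $n$.

Apply Lemma \ref{lem:values} to the components of $\Phi$. The map $\Phi$ extends to every $U_j$, with values in the closed set $Y'$. It sends each $S_j$ to a point, and these points form a set with at most $r^{2n+1}$ elements. So infinitely many $S_j$ are sent to the same point. The extended map is injective on $\bigsqcup_j(U_j\setminus B_j)\subset X$. This contradicts Lemma \ref{lem:finite}.

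Finally, suppose that $X$ is an open subset of a Stein space. Being a connected manifold, it lies in a single irreducible component, and this component is a Stein space of dimension $n$. We have just excluded this.
\end{proof}

\begin{remark}
The manifold $X$ has a Stein covering space. Indeed, its pull-back under $\C\to E$ is a closed submanifold of $\C\times(\C^*)^{m+1}\times\C$. Moreover, $X$ is a locally closed hypersurface in the Stein space $Y\times\C$. So the least dimension of a Stein space into which $X$ injects holomorphically is exactly $n+1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} S. Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. 78 (1956), 321--348.

\bibitem{AN} A. Andreotti and R. Narasimhan, \emph{Oka's Heftungslemma and the Levi problem for complex spaces}, Trans. Amer. Math. Soc. 111 (1964), 345--366.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997), 207--302.

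\bibitem{Br} H. Brenner, \emph{A class of counter-examples to the hypersection problem based on forcing equations}, Arch. Math. 82 (2004), 564--569.

\bibitem{Co} M. Col\c{t}oiu, \emph{The Levi problem on Stein spaces with singularities. A survey}, arXiv:0905.2343.

\bibitem{CD} M. Col\c{t}oiu and K. Diederich, \emph{Open sets with Stein hypersurface sections in Stein spaces}, Ann. of Math. (2) 145 (1997), 175--182.

\bibitem{CJ} M. Col\c{t}oiu and C. Joi\c{t}a, \emph{On the open immersion problem}, Math. Ann. 356 (2013), 1203--1211.

\bibitem{FN} J. E. Forn\ae ss and R. Narasimhan, \emph{The Levi problem on complex spaces with singularities}, Math. Ann. 248 (1980), 47--72.

\bibitem{G62} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem{G63} H. Grauert, \emph{Bemerkenswerte pseudokonvexe Mannigfaltigkeiten}, Math. Z. 81 (1963), 377--391.

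\bibitem{KO} Y. Kusakabe and T. Ohsawa, \emph{Holomorphic interpolation and the Levi problem}, arXiv:2611.10807.

\bibitem{Le} P. Lelong, \emph{Domaines convexes par rapport aux fonctions plurisousharmoniques}, J. Analyse Math. 2 (1952), 178--208.

\bibitem{Na} S. Nakano, \emph{Vanishing theorems for weakly 1-complete manifolds}, in: Number theory, algebraic geometry and commutative algebra, Kinokuniya, Tokyo, 1973, 169--179.

\bibitem{N60} R. Narasimhan, \emph{Imbedding of holomorphically complete complex spaces}, Amer. J. Math. 82 (1960), 917--934.

\bibitem{N62} R. Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. 146 (1962), 195--216.

\bibitem{Pr} O. Preda, \emph{The C\oe ur\'e--Loeb example as an open subset of a Stein space}, arXiv:2608.25885.

\bibitem{Xi} M. Xiao, \emph{On a question of Kobayashi}, arXiv:2612.10288.

\bibitem{Yu} Y. Yuan, \emph{Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces}, arXiv:2610.21749.

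\end{thebibliography}
\end{document}
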